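\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{remark}
\newtheorem{theo}{\bf Theorem}
\newtheorem{defi}{\bf Definition}
\newtheorem{lem}{\bf Lemma}
\newtheorem{cor}{\bf Corollary}
\newtheorem{prop}{\bf Proposition}
\newtheorem{rem}{\bf Remark}
\newtheorem{ex}{\bf Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Arb}{\mathscr{A}}
\newcommand{\wG}{\widehat{\Gamma}}
\newcommand{\ul}{\underline}

\begin{document}
\title{Finiteness theorems and Koszul duality for\\ commutative monoids in species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finitely generated commutative monoid in the
category of set species is finitely presented, that its exponential
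generating function is D-finite, of an explicit hypergeometric form,
and that the degrees of its syzygies grow at most linearly. If the
monoid is generated in weight one, all of its sufficiently high
Veronese powers are Koszul, over every field. The same holds for
twisted commutative algebras defined by binomials, whatever the degrees
of their generators. For a cancellative monoid it follows that the
posets of these Veronese powers are Cohen--Macaulay and that their
operads of enriched rooted trees are Koszul. The secant numbers and the
reciprocal of the Bessel function are thus instances of a phenomenon
present in all these monoids.
\end{abstract}

\section{Introduction}

A set species $M$ assigns to each finite set $U$ a finite set $M[U]$ of
structures, naturally with respect to bijections \cite{Joyal}. Its
exponential generating function is
\[
M(x)=\sum_{n\geq 0}|M[n]|\frac{x^n}{n!}.
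\]
If structures on disjoint sets can be multiplied, associatively and
with left cancellation, $M$ is called a c-monoid, and $M(x)^{-1}$ is
obtained by M\"obius inversion in the divisibility order \cite{MY}.
M\'endez \cite{Mendez} developed Koszul duality for monoids in species.
He showed that a quadratic c-monoid is Koszul exactly when its
divisibility intervals are Cohen--Macaulay, and that a monoid is Koszul
exactly when the operad $\Arb_M$ of $M$-enriched rooted trees is. For a
Koszul monoid the reciprocal of the signed generating function has
nonnegative coefficients, and the reciprocal of the signed character is
Schur positive. His applications include Andr\'e's series $\sec x$ and
$\tan x$ and the series $1/J_0(2x)$ of Carlitz, Scoville and Vaughan
\cite{CSV}. They come from Veronese powers and Segre products of one
commutative monoid, the species $E$ of sets.

It is natural to ask how many monoids are within reach of this method,
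and which generating functions it inverts. For ordinary finitely
generated commutative graded algebras, three classical theorems give
the answer. Such an algebra is finitely presented (Hilbert; R\'edei
\cite{Redei} for monoids), its Hilbert series is rational, and if it is
generated in degree one its high Veronese subalgebras are Koszul
(Backelin \cite{Backelin}, see also \cite{ERT}). None of them passes
formally to species. The analytic functor of a monoid gives one algebra
for each vector space $V$, and the bounds in the classical theorems
depend on $\dim V$.

We prove counterparts of the three theorems for \emph{every} finitely
generated commutative monoid $M$ in set species.
\begin{enumerate}
\item $M(x)$ is a finite sum of multiple series whose terms are
reciprocals of products of factorials, and it is D-finite. The
character of $M$ has a similar expression (theorem \ref{series}).
\item The $p$-th syzygies of $M$ live on sets of cardinality at most
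$\alpha p+\beta$, where $\alpha$ depends only on the sizes of the
generators (theorem \ref{syz}). In particular $M$ is finitely presented
(corollary \ref{redei}).
\item If $M$ is generated in weight one, its Veronese power $M_{(d)}$
is Koszul over every field for all large $d$ (theorem \ref{main}).
\end{enumerate}
Apart from the character formula, these results extend to tensor
monoids with binomial relations (theorem \ref{binomial}). For c-monoids
we also obtain a structure theorem (theorem \ref{structure}), together
with Cohen--Macaulay posets and Koszul operads (corollaries \ref{CM}
and \ref{operads}).

Commutative monoids in tensor species are the twisted commutative
algebras of \cite{SS}. Those generated in degree one are noetherian
\cite{Snowden}, and Sam and Snowden \cite{SSH} proved D-finiteness of
Hilbert series in the bounded case, where the partitions that occur
have a bounded number of rows. Already the monoid of perfect matchings
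is unbounded. Its noetherianity in characteristic zero is a theorem of
Nagpal, Sam and Snowden \cite{NSS}, and Draisma \cite{Draisma} proved
topological noetherianity in all degrees; see \cite{CDS} for a recent
account of the general question. A related finiteness theorem, for
toric ideals stable under the infinite symmetric group, is in
\cite{DEKL}. Our results allow generators of any degree and fields of
any characteristic, but they need binomial relations. We do not settle
the corresponding questions for arbitrary ideals.

The proofs rest on a description of the automorphism groups of large
structures. Outside a bounded set, such a structure falls into small
blocks, and its automorphism group has bounded index in a product of
wreath products. We obtain this from the commutator trick used by
Jordan and Bochert to produce $3$-cycles. Similar descriptions are
known for transitive finitary permutation groups \cite{Neumann} and for
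groups with polynomially bounded profile \cite{FT}. The syzygies are
then controlled by complexes of pairwise disjoint sets, as they are for
the quadratic Veronese and Segre rings \cite{RR}.

\section{Commutative monoids in set species}

We write $gm$ for the transport of a structure $m\in M[U]$ along a
bijection $g:U\rightarrow V$, and $\Aut(m)\leq\Sym(U)$ for its
stabilizer. For $\Gamma\leq \Sym(\Omega)$, $X^{\Omega}/\Gamma$ is the
species of bijections $\Omega\rightarrow U$ modulo $\Gamma$. Its
generating function and Frobenius character are
\begin{equation}\label{molecular}
\frac{x^{|\Omega|}}{|\Gamma|}\qquad\mbox{and}\qquad
\frac{1}{|\Gamma|}\sum_{g\in\Gamma}p_g,
\end{equation}
where $p_g$ is the power sum indexed by the cycle type of $g$. We
follow \cite{Macdonald} for symmetric functions, and write plethysm
with brackets. Throughout, $\KK$ is an arbitrary field.

\begin{defi}{\em Monoids.} A \emph{commutative monoid} is a set species
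$M$ with $M[\emptyset]=\{1\}$, together with products
\[
M[U]\times M[V]\longrightarrow M[U\uplus V]\cup\{0\}
\]
that are natural, associative and commutative, with unit $1$. Here $0$
is an absorbing symbol and is not counted as a structure. $M$ is a
\emph{c-monoid} if no product is $0$ and $mm'=mm''$ implies $m'=m''$.
The linear span $\KK M$ is a monoid in tensor species.
\end{defi}

\begin{defi}{\em Generators and weights.} $M$ is \emph{finitely
generated} if there are structures $f_i\in M[B_i]$, $i=1,\dots,r$, on
nonempty sets, such that every structure is a product of isomorphic
copies of the $f_i$. It is \emph{standard} if moreover it has a grading
$M=\sum_k M^{\ul{k}}$, additive under products, in which every $f_i$
has weight one. This is automatic when the $B_i$ have the same
cardinality. The \emph{Veronese power} of a standard monoid and its
\emph{Veronese modules} are
\[
M_{(d)}=\sum_{k\geq0}M^{\ul{dk}},\qquad
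M_{(d)+e}=\sum_{k\geq 0}M^{\ul{dk+e}}\quad(0\leq e<d),
\]
the $k$-th summand being given weight $k$.
\end{defi}

We take the sets $B_i$ pairwise disjoint, and call an injection
$u:B_i\rightarrow U$ a \emph{letter of type $i$}. It defines the
structure $uf_i$ on its image. Put $F=\sum_i X^{B_i}$. The structures
of the free commutative monoid $E(F)$ on $U$ are the sets of letters
whose images partition $U$, and there is a surjection
\begin{equation}\label{presentation}
P:=\KK E(F)\longrightarrow R:=\KK M.
\end{equation}
$M$ is \emph{finitely presented} if it is defined by finitely many
relations of the forms $w=w'$ and $w=0$, where $w,w'$ are structures of
$E(F)$.

\begin{ex} The monoid $E$ is standard, and $E_{(2)}$ has generating
function $\cosh x$. The Segre square of $E$ is the monoid of
decompositions $U=U_1\uplus U_2$ with $|U_1|=|U_2|$. Its generating
function is $I_0(2x)=\sum_k x^{2k}/k!^2$.
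\end{ex}

\begin{ex}\label{or} Let $O[U]$ consist of the decompositions
$U=U_1\uplus U_2$ together with a bijection $U_1\rightarrow U_2$, taken
modulo even permutations of $U_1$. This is a standard c-monoid
generated by an ordered pair, and $O(x)=2I_0(2x)-1-x^2$. It agrees with
$E(X^2)$ in weight two but not in weight three. So it is not quadratic,
and hence not Koszul.
\end{ex}

\begin{ex}\label{dn} Let $D[U]$ consist of the perfect matchings of $U$
with oriented edges, modulo the reversal of an even number of edges.
This is also a standard c-monoid, and $D(x)=2e^{x^2/2}-1$.
\end{ex}

From now on $M$ is a finitely generated commutative monoid, with
generators $f_1,\dots,f_r$.

\section{Automorphism groups}

\subsection{Types}
Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of
$\NN^r$, and let $\leq$ be the componentwise order. For $n\in \NN^r$
put
\[
\Omega_n=\biguplus_{i=1}^r B_i\times\{1,\dots,n_i\}.
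\]
Each set $B_i\times\{k\}$ is called a \emph{copy} of $B_i$, and carries
a copy of $f_i$. Let $m_n$ be the product of all these structures. If
$m_n\neq0$, put $\Gamma_n=\Aut(m_n)$. Permutations are always extended
by the identity. We shall use two facts.
\begin{enumerate}
\item By commutativity, $\Gamma_n$ contains the group
$\prod_i S_{n_i}$ that permutes the copies.
\item If $n\leq n'$ and $m_{n'}\neq0$, then
$\Gamma_n\subseteq\Gamma_{n'}$.
\end{enumerate}

Every structure $m$ is isomorphic to some $m_n$. The lexicographically
least such $n$ is the \emph{type} $n(m)$. Let $\Sigma\subseteq\NN^r$ be
the set of all types. Then
\begin{equation}\label{decomp}
M=\sum_{n\in\Sigma}X^{\Omega_n}/\Gamma_n.
\end{equation}
The lexicographic order is invariant under translation. Hence
$\NN^r-\Sigma$ is an upper set for $\leq$. Moreover, if $u$ is a letter
of type $i$, the product $(uf_i)m$ has type $n(m)+\varepsilon_i$ when
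this vector is in $\Sigma$. Otherwise the product is zero or has a
lexicographically smaller type.

\subsection{Atoms}\label{atoms}
A \emph{cone} is a set $a+\NN^I$, where $a\in\NN^r$,
$I\subseteq\{1,\dots,r\}$ and
$\NN^I=\sum_{i\in I}\NN\varepsilon_i$. Fix a cone on which $m_n$ is
never zero. Let $\Omega$ and $\Gamma$ be the unions of the $\Omega_n$
and of the $\Gamma_n$ over this cone. The set $\Omega$ consists of
infinitely many copies of each $B_i$, $i\in I$, and of the finite set
$Y=\biguplus_{i\notin I}B_i\times\{1,\dots,a_i\}$. Every element of the
group $\Gamma$ moves only finitely many points.

By a tuple we mean a nonempty finite sequence of distinct points of
$\Omega$. For pairwise disjoint tuples $x,y,z$ of the same length, let
$(x\,y\,z)$ be the product of the $3$-cycles $(x_l\,y_l\,z_l)$. Recall
that a set of $3$-cycles whose supports form a connected hypergraph
generates the alternating group on the union of the supports. We apply
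this to permutations of a set of disjoint tuples.

\begin{defi} A \emph{pencil} is an infinite set of pairwise disjoint
tuples of the same length, such that $(x\,y\,z)\in\Gamma$ for any three
distinct members. A finite set is \emph{mobile} if it underlies a
member of a pencil. An \emph{atom} is a minimal mobile set.
\end{defi}

Reordering all the members of a pencil in the same way gives a pencil.
The copies of $B_i$, $i\in I$, are mobile, and $\Gamma$ permutes the
mobile sets.

\begin{lem}\label{boolean} If $A$ and $A'$ are mobile and intersect,
then $A\cap A'$ is mobile, and $A-A'$ is mobile or empty.
\end{lem}
\begin{proof}
Take pencils $\{x^0,x^1,\dots\}$ and $\{y^0,y^1,\dots\}$ such that
$x^0$ lists $A$, $y^0$ lists $A'$, and both begin with the same listing
$c^0$ of $A\cap A'$. A finite set meets only finitely many members of a
pencil. So, passing to infinite subsets, we may assume that the $x^i$
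and $y^j$ with $i,j\geq1$ are pairwise disjoint and disjoint from
$A\cup A'$. Let $c^i$ and $d^j$ be their initial parts of length
$|A\cap A'|$.

For $i,j\geq 1$ put $g=(x^0\,x^i\,x^{i+1})$ and
$h=(y^0\,y^j\,y^{j+1})$. A cycle of $g$ meets a cycle of $h$ only if
both pass through the same point of $A\cap A'$, and then they have only
this point in common. Therefore
\[
ghg^{-1}h^{-1}=(c^0\,c^i\,d^j).
\]
These elements generate the alternating group on the set of all the
tuples $c^i$ $(i\geq0)$ and $d^j$ $(j\geq1)$. This set is thus a
pencil, and $A\cap A'$ is mobile. Finally, the elements
$(x^i\,x^j\,x^k)(c^i\,c^j\,c^k)^{-1}$ of $\Gamma$ show that the
remaining parts of the $x^i$, if nonempty, form a pencil.
\end{proof}

By the lemma, distinct atoms are disjoint and every mobile set is a
union of atoms. Hence every atom lies in $Y$ or in a single copy of
some $B_i$, $i\in I$. The set $Z$ of points that belong to no atom is
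contained in $Y$. It follows that $\Gamma$ has finitely many orbits on
atoms. We call them \emph{classes}, and number them $1,\dots,s$. Each
class is infinite, by the definition of a pencil.

Choose a listing of one atom of class $j$. Let $d_j$ be its length and
$T_j$ its orbit under $\Gamma$. The members of $T_j$ that list any
given atom form one orbit of a group $H_j\leq S_{d_j}$ of reorderings,
which does not depend on the atom. Let $\wG$ be the group of all
finitely supported permutations of $\Omega$ that preserve every $T_j$.
Then $\Gamma\leq\wG$. After choosing one member of $T_j$ on each atom
we have
\[
\wG=\Sym(Z)\times\prod_{j=1}^s H_j\wr S_\infty ,
\]
where the wreath products consist of the finitely supported elements.
Define a homomorphism onto a finite group,
\[
\theta:\wG\longrightarrow
Q:=\Sym(Z)\times\prod_{j=1}^s\left(H_j^{\mathrm{ab}}\times\{\pm1\}\right),
\]
as the identity on $\Sym(Z)$, and as
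$(h_1,h_2,\dots;\sigma)\mapsto(\prod_k h_k,\mathrm{sgn}\,\sigma)$ on
each wreath product. Put $\Lambda=\theta(\Gamma)$.

An \emph{elementary cycle} is a permutation $(x\,y\,z)$ with $x,y,z$
pairwise disjoint members of the same $T_j$.

\begin{lem}\label{elementary} $\Gamma$ contains all the elementary
cycles.
\end{lem}
\begin{proof}
Write $y=gx$ and $z=g'x$ with $g,g'\in\Gamma$. In a pencil containing
$x$ choose two members $x',x''$ disjoint from $x,y,z$ and from the
supports of $g$ and $g'$. Then $\Gamma$ contains $(x\,x'\,x'')$ and its
conjugates $(y\,x'\,x'')$ and $(z\,x'\,x'')$. They generate the
alternating group on the five tuples.
\end{proof}

\begin{lem}\label{kernel} For $\ell\geq3$, the kernel of $\theta$ in
$H_j\wr S_\ell$ is generated by elementary cycles.
\end{lem}
\begin{proof}
The elementary cycles are conjugates of $3$-cycles of $S_\ell$. So they
generate a subgroup $N$ of the kernel that contains the alternating
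group of $S_\ell$. If $x$ is reordered by $h\in H_j$, the element
$(xh\;y\;z)(x\,y\,z)^{-1}$ has $h$ and $h^{-1}$ in two prescribed
coordinates and $1$ elsewhere. Multiplying by these elements and by an
even permutation, we reduce any element of the kernel to
$(h,1,\dots,1)$ with $h\in[H_j,H_j]$. This lies in $N$, because the
commutator of $(h,h^{-1},1,\dots)$ and $(h',1,h'^{-1},\dots)$ is
$([h,h'],1,1,\dots)$.
\end{proof}

\subsection{Stable cones}
For $n$ in our cone, $\Omega_n$ is the union of $Z$ and of $\ell_j(n)$
atoms of class $j$, $j=1,\dots,s$, where
\[
\ell_j(n)=\ell_{j0}+\sum_{i\in I}\ell_{ji}n_i .
\]
Here $\ell_{j0}$ and $\ell_{ji}$ count the atoms of class $j$ in $Y$
and in one copy of $B_i$. For each $j$ some $\ell_{ji}$ with $i\in I$
is positive, and for each $i\in I$ some $\ell_{ji}$ is positive. Put
\[
\wG_n=\wG\cap\Sym(\Omega_n)=\Sym(Z)\times\prod_j H_j\wr S_{\ell_j(n)}.
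\]

\begin{prop}\label{stable} There is $b\in a+\NN^I$ such that, for all
$n\in b+\NN^I$,
\begin{equation}\label{group}
\theta(\wG_n)=Q\qquad\mbox{and}\qquad
\Gamma_n=\{g\in\wG_n\mid\theta(g)\in\Lambda\}.
\end{equation}
\end{prop}
\begin{proof}
Only finitely many elementary cycles are supported in the union of $Y$
and the first three copies of the $B_i$, $i\in I$. By lemma
\ref{elementary} we can choose $b$, with $b_i\geq3$ for $i\in I$, such
that $\Gamma_b$ contains them all and $\theta(\Gamma_b)=\Lambda$.

Let $n\in b+\NN^I$. All the $\ell_j(n)$ are at least $3$, so
$\theta(\wG_n)=Q$. An elementary cycle supported in $\Omega_n$ meets at
most three copies outside $Y$. It is therefore conjugate to one of
those in $\Gamma_b$ by a permutation of the copies, and it lies in
$\Gamma_n$. By lemma \ref{kernel}, $\Gamma_n$ contains the kernel of
$\theta$ in $\wG_n$. Since $\theta(\Gamma_n)=\Lambda$, we obtain
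(\ref{group}).
\end{proof}

A cone $b+\NN^I$ on which (\ref{group}) holds will be called
\emph{stable}.

\begin{prop}\label{filtration} There is a chain of upper sets
\[
\NN^r-\Sigma=J_0\subset J_1\subset\dots\subset J_t=\NN^r
\]
in which every difference $C_k=J_k-J_{k-1}$ is a stable cone.
\end{prop}
\begin{proof}
By Dickson's lemma, upper sets of $\NN^r$ satisfy the ascending chain
condition. So it is enough to enlarge any upper set $J$ with
$J_0\subseteq J\neq\NN^r$ by a stable cone.

For $a\notin J$ put $J(a)=\{n\in\NN^r\mid a+n\in J\}$, and choose $a$
with $J(a)$ maximal. Let $I=\{i\mid\varepsilon_i\notin J(a)\}$. For
$i\in I$, maximality gives $J(a+\varepsilon_i)=J(a)$. That is,
$n+\varepsilon_i\in J(a)$ implies $n\in J(a)$. As $0\notin J(a)$, the
cone $a+\NN^I$ is disjoint from $J$. In particular it lies in $\Sigma$.
Take $b$ as in proposition \ref{stable}. Since $a+\varepsilon_i\in J$
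for $i\notin I$, the set $J\cup(b+\NN^I)$ equals $J\cup(b+\NN^r)$,
which is an upper set.
\end{proof}

\section{Generating functions}

Recall that a power series is D-finite if its partial derivatives of
all orders span a finite dimensional space over the rational functions.

\begin{theo}\label{series} Let $M$ be a finitely generated commutative
monoid. Then $M(x)$ is a finite sum of series
\begin{equation}\label{hyper}
\kappa\,x^{z}\sum_{n\in C}\ \prod_{j=1}^s
\frac{1}{\ell_j(n)!}\left(\frac{x^{d_j}}{|H_j|}\right)^{\ell_j(n)},
\end{equation}
one for each cone $C$ of proposition \ref{filtration}, with $z=|Z|$ and
$\kappa$ a positive rational number. In particular $M(x)$ is D-finite.
Likewise $\Ch\,M$ is a finite sum of series
\[
v\sum_{n\in C}\ \prod_{j=1}^s g^{(j)}_{\ell_j(n)}[u_j],
\]
where each $g^{(j)}$ stands for $h$ or for $e$, $u_j$ is the Frobenius
character of a representation of $S_{d_j}$, and $v$ is a symmetric
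function of degree $z$ with complex coefficients.
\end{theo}
\begin{proof}
On a stable cone $|\Gamma_n|=|\wG_n||\Lambda|/|Q|$. So
(\ref{molecular}) and (\ref{decomp}) give (\ref{hyper}), with
$\kappa=|Q|/(|\Lambda|\,z!)$. For $C=b+\NN^I$ the series
\[
\sum_{n\in C}\prod_j t_j^{\ell_j(n)}=
\prod_j t_j^{\ell_j(b)}\prod_{i\in I}
\Big(1-\prod_j t_j^{\ell_{ji}}\Big)^{-1}
\]
is rational. The sum in (\ref{hyper}) is its Hadamard product with
$e^{t_1+\dots+t_s}$, evaluated at $t_j=x^{d_j}/|H_j|$. By theorems of
Lipshitz \cite{Lip1,Lip2}, D-finite series are closed under Hadamard
products and under substitution of polynomials without constant term.
Hence $M(x)$ is D-finite.

For the character write $Q=\Sym(Z)\times A$, with $A$ abelian. Expand
the indicator function of $\Lambda$ as
$(\sigma,y)\mapsto\sum_\chi c(\sigma,\chi)\chi(y)$, where
$\chi=\prod_j\chi_j$ runs over the complex linear characters of $A$. By
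(\ref{group}),
\[
\frac1{|\Gamma_n|}\sum_{g\in\Gamma_n}p_g=
\kappa\sum_\chi\Big(\sum_\sigma c(\sigma,\chi)p_\sigma\Big)
\prod_j\frac{1}{|H_j\wr S_{\ell_j(n)}|}
\sum_{g\in H_j\wr S_{\ell_j(n)}}\chi_j(\theta(g))\,p_g.
\]
Let $\psi_j$ be the restriction of $\chi_j$ to $H_j^{\mathrm{ab}}$, and
let $u_j$ be the Frobenius character of the representation of $S_{d_j}$
induced from $\psi_j$. The $j$-th factor of the product is
$h_{\ell_j(n)}[u_j]$ if $\chi_j$ is trivial on $\{\pm1\}$, and
$e_{\ell_j(n)}[u_j]$ otherwise (\cite{Macdonald}, Chapter I,
Appendix A).
\end{proof}

\begin{ex} Let $M$ have one generator, on $k$ points, and no zero
products. Taking the cone $\NN$ we have $Y=\emptyset$. So there are
positive integers $\kappa,h,\ell_1,\dots,\ell_s$ such that
\[
|M[kn]|=\kappa\,\frac{(kn)!}{h^n\,(\ell_1n)!\cdots(\ell_sn)!}
\qquad\mbox{for all large }n.
\]
In example \ref{or} the atoms are points, in two classes. In example
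\ref{dn} they are the edges, and $H_1=S_2$. In both cases $\kappa=2$.
\end{ex}

\section{Syzygies}

\subsection{The Koszul complex}
In homological arguments we forget the actions of the symmetric groups.
A tensor species is then regarded as a family of vector spaces indexed
by the finite subsets of a fixed countable set, with the product
\[
(V\cdot W)[U]=\bigoplus_{U=U_1\uplus U_2}V[U_1]\otimes W[U_2].
\]
This symmetric monoidal category is semisimple over any field. For
monoids with $R[\emptyset]=\KK$, free modules are projective, and bar
complexes, minimal free resolutions and the change of rings spectral
sequence are constructed as for connected graded algebras.

With the notation of (\ref{presentation}), $\Tor^P_p(\KK,R)[U]$ is the
homology of the Koszul complex $K[U]$. Its term of degree $p$ is
spanned by the symbols
\begin{equation}\label{symbol}
u_1\wedge\dots\wedge u_p\otimes m,
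\end{equation}
alternating in the $u_k$. Here $u_k$ is a letter of type $i_k$, the
images of the letters are disjoint subsets of $U$, and $m$ is a
structure on the rest of $U$. The differential is
\[
\partial(u_1\wedge\dots\wedge u_p\otimes m)=\sum_{k=1}^p(-1)^{k-1}
u_1\wedge\dots\wedge\widehat{u_k}\wedge\dots\wedge u_p\otimes
(u_kf_{i_k})m.
\]
Indeed, for $M=E(F)$ and $U\neq\emptyset$ this complex is a direct sum
of augmented chain complexes of simplices. So it is a free resolution
of $\KK$ over $P$, and $K$ is obtained by tensoring it with $R$.

\subsection{Complexes of disjoint letters}
Fix a stable cone $C=b+\NN^I$, an index $i\in I$ and a vector $n\in C$.
Let $\iota_1,\dots,\iota_{n_i}$ be the letters that identify $B_i$ with
its copies in $\Omega_n$, numbered starting from the last copy. Let $X$
be the simplicial complex whose vertices are the letters $g\iota_1$,
$g\in\Gamma_n$, and whose faces are the sets of vertices with pairwise
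disjoint images.

\begin{lem}\label{faces} Let $0\leq p\leq n_i-b_i$. Consider the
factorizations
\begin{equation}\label{factor}
m_n=(u_1f_i)\cdots(u_pf_i)\,m,\qquad n(m)=n-p\varepsilon_i.
\end{equation}
The map $(u_1,\dots,u_p;m)\mapsto(u_1,\dots,u_p)$ is a bijection from
these factorizations onto the ordered faces of $X$ with $p$ vertices.
\end{lem}
\begin{proof}
Put $n'=n-p\varepsilon_i$, which lies in $C$. Given a factorization,
choose an isomorphism from $m_{n'}$ to $m$. Extend it to a permutation
$g$ of $\Omega_n$ by requiring $g\iota_k=u_k$ for $k\leq p$. Then
$g\in\Gamma_n$, so the $u_k$ form a face. If $g$ and $g'$ come from two
factorizations with the same letters, then $g^{-1}g'$ lies in
$\Gamma_n\cap\Sym(\Omega_{n'})$. By (\ref{group}) this group is
$\Gamma_{n'}$. So $gm_{n'}=g'm_{n'}$, and the map is injective.

Now let $(u_1,\dots,u_p)$ be an ordered face. The injection
$\iota_k(y)\mapsto u_k(y)$, for $y\in B_i$ and $k\leq p$, agrees on each
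copy with an element of $\Gamma_n$. It is thus a bijection between two
unions of atoms that sends members of $T_j$ to members of $T_j$. Hence
it extends to some $g\in\wG_n$. Since $\theta(\wG_{n'})=Q$, there is
$g'\in\wG_{n'}$ with $\theta(gg')=1$. Then $gg'\in\Gamma_n$ and
$gg'\iota_k=u_k$, so (\ref{factor}) holds with $m=gg'm_{n'}$.
\end{proof}

The next lemma is a crude form of the connectivity bounds for matching
complexes \cite{BLVZ}.

\begin{lem}\label{connect} Consider a finite indexed family of nonempty
sets, each of cardinality at most $\delta$, and let $\Delta$ be the
complex of its pairwise disjoint subfamilies. If $\Delta$ has a face
with more than $\delta p$ vertices, then
$\widetilde H_q(\Delta,\KK)=0$ for all $q<p$.
\end{lem}
\begin{proof}
We use induction on $p$ and on the number of vertices. For $p=0$ the
assertion is that $\Delta$ has a vertex. Let $p\geq 1$ and let $\sigma$
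be the given face. If $\sigma$ contains all the vertices, $\Delta$ is a
simplex. Otherwise take a vertex $v\notin\sigma$, and consider the
exact sequence
\[
\widetilde H_q(\Delta-v)\longrightarrow\widetilde H_q(\Delta)
\longrightarrow\widetilde H_{q-1}(\mathrm{lk}\,v).
\]
The complex $\Delta-v$ still contains $\sigma$. The link is the complex
of the members disjoint from $v$, and these include all but at most
$\delta$ of the vertices of $\sigma$. For $q<p$ both outer terms vanish
by induction.
\end{proof}

\subsection{The linear bound}
Put $\alpha=\sum_{i=1}^r|B_i|^2$, and let $\beta$ be the largest of the
numbers $|\Omega_b|$, where $b+\NN^I$ runs over the cones of
proposition \ref{filtration}. Neither constant depends on $\KK$.

\begin{theo}\label{syz} Let $M$ be a finitely generated commutative
monoid. Then
\[
\Tor^P_p(\KK,\KK M)[U]=0\qquad\mbox{whenever }|U|>\alpha p+\beta.
\]
\end{theo}
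\begin{proof}
To the symbol (\ref{symbol}) attach the vector
$\nu=n(m)+\varepsilon_{i_1}+\dots+\varepsilon_{i_p}$ and the index $k$
of the cone $C_k$ that contains $n(m)$. Each nonzero term of the
differential lowers $\nu$ lexicographically or preserves it. If it
preserves $\nu$, it does not increase $k$, because $J_k$ is an upper
set. So $K[U]$ has a finite filtration with one quotient $K(\nu,C)$ for
each vector $\nu$ and cone $C=b+\NN^I$. The differential of $K(\nu,C)$
multiplies a letter of type $i$ into $m$ exactly when $i\in I$.

Suppose that $H_pK(\nu,C)\neq0$. We claim that
\begin{equation}\label{claim}
\nu_i\leq |B_i|\,p+b_i\qquad(i=1,\dots,r).
\end{equation}
The theorem follows, since then
$|U|=\sum_i\nu_i|B_i|\leq\alpha p+|\Omega_b|$.

If $i\notin I$, every symbol of $K(\nu,C)$ has $n(m)_i=b_i$. As there
is a symbol of degree $p$, we get $\nu_i\leq b_i+p$.

Let $i\in I$, and assume $\nu_i>|B_i|p+b_i$. Filter $K(\nu,C)$ by the
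number of letters whose type is not $i$. The associated graded complex
is a direct sum of subcomplexes. Each is obtained by fixing those
letters, and also the product $m'$ of $m$ with all the letters of type
$i$. In a nonzero summand the type $n$ of $m'$ lies in $C$, and
$n_i=\nu_i$. After relabelling we may take $m'=m_n$.

The symbols of this summand correspond to the factorizations
(\ref{factor}) with at most $n_i-b_i$ letters. By lemma \ref{faces}, the
summand is the augmented chain complex of $X$ restricted to the faces
with at most $n_i-b_i$ vertices. A face with $q$ vertices has degree
$q$ plus the number of fixed letters. Since $n_i-b_i\geq p+1$, the
homology of the summand in degree $p$ is zero or is
$\widetilde H_{q-1}(X,\KK)$ for some $q\leq p$. But
$\{\iota_1,\dots,\iota_{n_i}\}$ is a face of $X$ with more than
$|B_i|p$ vertices. So this homology vanishes by lemma \ref{connect},
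and $H_pK(\nu,C)=0$. This contradiction proves (\ref{claim}).
\end{proof}

\begin{cor}\label{redei} Every finitely generated commutative monoid in
set species is finitely presented.
\end{cor}
\begin{proof}
Let $\mathcal R$ be the kernel of (\ref{presentation}). Then
$\Tor_1^P(\KK,R)=\mathcal R/P_+\mathcal R$, so $\mathcal R$ is generated
on sets of cardinality at most $\alpha+\beta$. Up to isomorphism, only
finitely many relations $w=w'$ and $w=0$ of $M$ live on such sets, and
they span $\mathcal R$ there. The monoid $M'$ that they define maps
onto $M$, and $\KK M'=P/\mathcal R=\KK M$. Hence $M'=M$.
\end{proof}

\section{Koszul duality for Veronese powers}

Let $R$ be a tensor monoid graded by weight, with $R^{\ul 0}=\KK$. It
is \emph{Koszul} if the bar homology $\Tor^R_p(\KK,\KK)$ is
concentrated in weight $p$ for every $p$. A nonnegatively graded module
$N$ is \emph{Koszul} if the same holds for $\Tor_p^R(N,\KK)$. The
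conditions for small $p$ imply that $R$ and $N$ are quadratic, so these
are the notions of \cite{Mendez}. We write $t_p^R(N)$ for the supremum
of the weights that occur in $\Tor^R_p(N,\KK)$.

\begin{theo}\label{main} Let $M$ be a standard commutative monoid, and
let $d\geq2(\alpha+\beta)$ be a positive integer. Then, over every
field, $M_{(d)}$ is a Koszul monoid and the $M_{(d)+e}$, $0\leq e<d$,
are Koszul modules over it.
\end{theo}

Given theorem \ref{syz}, the proof follows the arguments known for
graded algebras; compare \cite{AP} for the first step and \cite{ABH}
for the second.

\begin{proof}
We may assume $r\geq 1$. Put $R=\KK M$ and $c=\alpha+\beta\geq1$. The
weight of a structure is at most its cardinality. So by theorem
\ref{syz}, $\Tor_q^P(\KK,R)$ has weights at most $cq$ for $q\geq1$,
while $\Tor_0^P(\KK,R)=\KK$.

\emph{First step.} We show that
\begin{equation}\label{rate}
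t_p^R(\KK)\leq cp\qquad(p\geq0).
\end{equation}
Multiplication by a letter $u$ on the Koszul complex is null-homotopic,
by the homotopy $u\wedge-$. Hence $R_+$ acts trivially on
$\Tor^P(\KK,R)$, and the change of rings spectral sequence reads
\[
E^2_{p,q}=\Tor_q^P(\KK,R)\cdot\Tor_p^R(\KK,\KK)\ \Longrightarrow\
\Tor^P_{p+q}(\KK,\KK).
\]
The abutment in degree $p$ has weight $p$. Any other weight in
$E^2_{p,0}=\Tor_p^R(\KK,\KK)$ must occur in the target of a
differential, and so in $E^2_{p-q-1,q}$ for some $q\geq1$. By induction
on $p$ it is at most $c(p-q-1)+cq$. This proves (\ref{rate}).

\emph{Second step.} For $1\leq e<d$ let $N_e$ be the ideal
$\sum_{k\geq e}R^{\ul k}$, with its weights lowered by $e$. It is
generated in weight $0$. The quotient of $R$ by this ideal is filtered
by trivial modules of weights $0,\dots,e-1$. Therefore, for $p\geq1$,
\[
t_p^R(N_e)\leq t^R_{p+1}(\KK)+(e-1)-e\leq c(p+1)\leq dp.
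\]
Let $N$ be one of the modules $N_e$, or $\KK$. In its minimal free
resolution $G_\bullet$, the generators of $G_q$ have weights between
$0$ and $dq$.

Put $S=\KK M_{(d)}$ and $V_e=\KK M_{(d)+e}$, so that $V_0=S$. Keep only
the weights divisible by $d$, and divide them by $d$. This operation is
exact, and turns $G_\bullet$ into a resolution $G'_\bullet$ of $V_e$,
or of $\KK$, by $S$-modules. The module $G'_0$ is free and generated in
weight $0$. A generator of $G_q$ of weight $j$ contributes to $G_q'$ a
copy of $V_{e'}$, where $e'=d\lceil j/d\rceil-j$, with its weights
raised by $\lceil j/d\rceil\leq q$.

For any resolution $G'_\bullet$ of a module $N'$ we have
\[
t_p^S(N')\leq\max_{0\leq q\leq p}t^S_{p-q}(G'_q).
\]
Suppose that $t^S_{p'}(V_{e'})\leq p'$ for all $e'$ and all $p'<p$.
Then the term $q=0$ is at most $0$, and each other term is at most
$(p-q)+q$. By induction, $t_p^S(V_e)\leq p$ and $t_p^S(\KK)\leq p$ for
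all $p$. The bar complex has no weight below $p$ in degree $p$, and the
theorem follows.
\end{proof}

\begin{cor}\label{positive} Let $M$ and $d$ be as in theorem
\ref{main}, and let $0\leq e<d$. The series
\[
\frac{1}{\sum_{k\geq 0}(-1)^k\,\Ch\,M^{\ul{dk}}}\qquad\mbox{and}\qquad
\frac{\sum_{k\geq0}(-1)^k\,\Ch\,M^{\ul{dk+e}}}
{\sum_{k\geq0}(-1)^k\,\Ch\,M^{\ul{dk}}}
\]
are Schur positive. The corresponding exponential generating functions
have nonnegative coefficients.
\end{cor}
\begin{proof}
In characteristic zero they are the characters of the Koszul duals of
$M_{(d)}$ and of $M_{(d)+e}$ (\cite{Mendez}, Proposition 3).
\end{proof}

\subsection{Binomial tensor monoids}
\begin{defi} A commutative tensor monoid is \emph{binomial} if it is the
quotient of $P=\KK E(F)$, with $F=\sum_{i=1}^r X^{B_i}$, by an ideal
generated by elements $w-\lambda w'$. Here $w,w'$ are structures of
$E(F)$ on the same set, and $\lambda\in\KK$. The set of relations may
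be infinite.
\end{defi}

\begin{theo}\label{binomial} Let $R$ be a binomial monoid. Then
$\sum_n\dim R[n]\,x^n/n!$ is a finite sum of series (\ref{hyper}), and
is D-finite. There are constants $\alpha,\beta$ such that
$\Tor_p^P(\KK,R)[U]=0$ for $|U|>\alpha p+\beta$. In particular the
defining ideal is finitely generated. If this ideal is homogeneous in
the number of letters, then $R_{(d)}$ is Koszul for all large $d$.
\end{theo}
\begin{proof}
Each component of the ideal is spanned by binomials. Hence $R[U]$ is
the direct sum of the distinct lines spanned by the nonzero images of
the elements of $E(F)[U]$. These lines form a finitely generated
commutative monoid $M$, with $|M[U]|=\dim R[U]$. So theorem
\ref{series} applies. (A generator whose image is zero causes no
difficulty: the corresponding $\varepsilon_i$ is not in $\Sigma$.)

The Koszul complex of $R$ is a direct sum of lines indexed by the
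symbols (\ref{symbol}), and it has the filtrations used in the proof of
theorem \ref{syz}. In the last summand of that proof, fix a nonzero
vector of the line $m_n$. For each factorization (\ref{factor}) there
is a unique vector of the line $m$ whose product with the letters is
this vector. In this basis the summand is again the truncated chain
complex of $X$. So the bound of theorem \ref{syz} holds for $R$. The
proof of theorem \ref{main} uses only this bound and the presentation
(\ref{presentation}).
\end{proof}

\section{Applications: c-monoids, M\"obius inverses and enriched trees}

For a c-monoid the atoms can be chosen once and for all. We obtain a
form of unique factorization, up to an abelian ambiguity.

\begin{theo}\label{structure} Let $M$ be a finitely generated
commutative c-monoid. There are a species
$G=\sum_{j=1}^sX^{d_j}/H_j$ and a morphism of monoids
$\pi:M\rightarrow E(G)$ such that, for every structure $m$, the group
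$\Aut(m)$ contains the commutator subgroup of $\Aut(\pi(m))$.
\end{theo}
\begin{proof}
Apply section \ref{atoms} to the cone $\NN^r$. Then $Y=Z=\emptyset$,
and $Q$ is abelian. By cancellation,
$\Gamma_n=\Gamma\cap\Sym(\Omega_n)$ for every $n$. By lemmas
\ref{elementary} and \ref{kernel}, $\Gamma$ contains the kernel of
$\theta$. So $\Gamma_n$ contains the commutator subgroup of $\wG_n$.

The members of $T_j$ that list an atom form a $G$-structure on it. In
this way $\Omega_n$ carries an assembly $w_n\in E(G)[\Omega_n]$, and
$\Aut(w_n)=\wG_n$. Since the permutations of the copies preserve the
$T_j$, the assembly $w_n$ is a product of copies of the
$w_{\varepsilon_i}$.

Suppose that a bijection $g$ carries $m_n$ to $m_{n'}$. Regard
$\Omega_{n+n'}$ as $\Omega_n\uplus\Omega_{n'}$. The involution given by
$g$ and $g^{-1}$ fixes $m_{n+n'}$, so it preserves the $T_j$. Hence
$gw_n=w_{n'}$. It follows that the rule $\pi(gm_n)=gw_n$ is well
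defined, and it is natural and multiplicative.
\end{proof}

Order the structures of a c-monoid by divisibility. The M\"obius
inverse of the monoid is the family of the intervals $[1,m]$
\cite{MY}.

\begin{cor}\label{CM} Let $M$ be a standard commutative c-monoid. For
all large $d$, every interval of the divisibility order of $M_{(d)}$ is
Cohen--Macaulay over every field. In particular
$(-1)^k\mu(1,m)\geq0$ for $m$ of weight $k$ in $M_{(d)}$.
\end{cor}
\begin{proof}
We repeat the argument of \cite{Mendez}, Theorems 2 and 3, which does
not depend on the characteristic. The bar complex of $M_{(d)}$ splits
according to the product $m$ of the factors. By cancellation, the
factorizations of $m$ correspond to the chains from $1$ to $m$, and the
summand of $m$ is the order complex of $[1,m]$. This interval is graded
by weight, and every interval is isomorphic to one of this form. Now
apply theorem \ref{main}.
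\end{proof}

\begin{cor}\label{operads} Let $M$ be a standard commutative monoid,
and let $\KK$ have characteristic zero. For all large $d$, the operad
$\Arb_{M_{(d)}}$ of $M_{(d)}$-enriched rooted trees is Koszul. If $M$
is a c-monoid whose generators have the same cardinality, the M\"obius
species $\Arb_{M_{(d)}}^{\langle-1\rangle}$ is Cohen--Macaulay.
\end{cor}
\begin{proof}
By \cite{Mendez}, Corollary 7, $\Arb_N$ is Koszul whenever the monoid
$N$ is. By Corollary 8 of the same paper,
$\Arb_N^{\langle-1\rangle}$ is Cohen--Macaulay whenever $N$ is a Koszul
c-monoid generated in one cardinality. Take $N=M_{(d)}$.
\end{proof}

\begin{ex} For the monoids $O$ and $D$ of examples \ref{or} and
\ref{dn}, the cone $3+\NN$ is stable. So we may take $\alpha=4$ and
$\beta=6$. For $k\geq 2$ we have $\Ch\,O^{\ul k}=h_k^2+e_k^2$ and
$\Ch\,D^{\ul k}=h_k[h_2]+h_k[e_2]$. Hence, for all $d\geq20$, the
series
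\[
\Big(1+\sum_{k\geq1}(-1)^k\big(h_{dk}^2+e_{dk}^2\big)\Big)^{-1}
\quad\mbox{and}\quad
\Big(1+\sum_{k\geq1}(-1)^k\big(h_{dk}[h_2]+h_{dk}[e_2]\big)\Big)^{-1}
\]
are Schur positive. They are the characters of the top homology of
families of Cohen--Macaulay posets. We have made no attempt to optimize
the bound on $d$.
\end{ex}

\begin{rem} Commutativity cannot be dropped. The free product of two
copies of $E$ is a c-monoid generated by two singletons. Its generating
function $1/(2e^{-x}-1)$ has infinitely many poles, so it is not
D-finite. Next consider linear orders colored with two colors $a,b$,
multiplied by concatenation, and set a product equal to zero if it has
a factor colored $ab^na$ for some $n\geq1$. This monoid is not finitely
presented, and none of its Veronese powers is quadratic.
\end{rem}

\end{document}
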